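\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\OB}{\bar{\mathcal{O}}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\snn}{\sqrt{s_{\rm NN}}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

\begin{center}
{\bf Optimal bound on the strange hadron yield ratio $\OO_{K-\Xi-\phi-\Lambda}$\\ for arbitrary density fluctuations in heavy-ion collisions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Strange hadrons are used to search for the QCD critical end point through the ratio $\OO=N(K^+)N(\Xi^-)/[N(\phi)N(\Lambda)]$. Its excess over the uniform-source value $g$ is usually read as a strange quark density fluctuation, $\OO=g(1+\Delta s)$. Existing baselines come from particular models without a phase transition and do not tell how far a transition could raise the ratio. In this work we determine that limit analytically. We consider any superposition of strangeness-neutral cells, each with a ratio of at most $g$ and with no more strangeness in antihyperons than in antikaons. Under a condition on $\Omega$ production, which can be removed at the price of a small correction, we prove $\OO/g\le 1+\min\{\sqrt{\kappa\Delta},\kappa\}$. Here $\kappa=N(K^-)/[N(K^+)-N(K^-)]$ and $\Delta$ is the relative variance of the local $\phi/K$ ratio. The bound holds for fluctuations of any size and is optimal for all $\kappa$ and $\Delta$. At $\snn=7.6$ GeV it limits the enhancement to 43\%, while $(71\pm25)$\% has been extracted from the data with $g=1.1$. We also find the optimal extension to cells with net strangeness. For flavor-blind coalescence with quark number conservation, we show that fluctuations of the strange pair density can lower $\OO$, and we derive an exact formula for the splitting between the particle and antiparticle ratios.
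\end{abstract}

\section{Introduction}\label{sec1}

The transition between the quark-gluon plasma and hadronic matter is a crossover at vanishing baryon density~\cite{Aoki}. At high density it may become first order, beginning at a critical end point (CEP)~\cite{Stephanov}. Both a CEP and a spinodal instability~\cite{Steinheimer} would make the fireball of a heavy-ion collision inhomogeneous. The energy scans at the SPS and RHIC~\cite{NA49a,NA49b,STAR} therefore look for observables that retain a memory of such inhomogeneities.

Strange hadrons have long served as probes of the deconfined stage~\cite{Rafelski}, and their yields depend nonlinearly on the local state of the matter. Dumitru, Portugal and Zschiesche~\cite{Dumitru} fitted hadron yields with a Gaussian superposition of strangeness-neutral thermal domains. Their fits improved when the domains were allowed to carry net strangeness~\cite{Zschiesche}. Such a separation of $s$ from $\bar s$ is expected in a first-order transition, through distillation~\cite{Greiner} or trapping in spinodal blobs~\cite{Koch}. For small systems, Castorina and Satz~\cite{Castorina} recently calculated the effect of exact quark-level strangeness conservation on the $K$, $\phi$ and hyperon yields.

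In analogy with light nuclei~\cite{Sun}, Ko~\cite{Ko} proposed the first of the two ratios
\begin{equation}
\OO=\frac{N(K^+)N(\Xi^-)}{N(\phi)N(\Lambda)},\qquad
\OB=\frac{N(K^-)N(\bar\Xi^+)}{N(\phi)N(\bar\Lambda)} .
\end{equation}
Shao, Chen, Ko and Sun~\cite{Shao} evaluated $\OO$ with the coalescence formula COAL-SH~\cite{COAL}, keeping the second moments of the quark densities. They obtained $\OO=g(1+\Delta s)$ for uncorrelated densities, with $\Delta s=\av{(\delta s)^2}/\av{s}^2$, and $\OO=g$ for fully correlated, flavor-symmetric ones. They also found a possible peak in the data near $\snn=8$ GeV. Tariq, Ikram and Ashraf~\cite{Tariq} then computed both ratios in the AMPT model~\cite{AMPT,He}. Their results have no peak, lie below the data and satisfy $\OB>\OO$. They offered them as a baseline and left open what a dynamical model with a realistic equation of state would give.

In this study we bound the outcome without choosing an equation of state. The main result is Eq.~(\ref{main}). For locally neutral matter it implies
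\begin{equation}\label{net}
\OO_{\rm net}\equiv\frac{[N(K^+)-N(K^-)]\,N(\Xi^-)}{N(\phi)N(\Lambda)}\le g ,
\end{equation}
however large the fluctuations are. To our knowledge no such limit has been given before. Section~\ref{sec2} defines the source and states the assumptions. Section~\ref{sec3} derives the bound, proves its optimality and determines the sign of the effect in the standard scenarios. Section~\ref{sec4} compares with published data, and Sec.~\ref{sec5} concludes.

\section{Multi-cell source model}\label{sec2}

As in Ref.~\cite{Dumitru}, we divide the source into cells, but we leave their distribution arbitrary. A cell may be a fluid element, a droplet of one phase or a class of events. Sums over cells may be read as integrals.

The mean yields of a cell are $k>0$ for $K^++K^0$, $\bar k$ for $K^-+\bar K^0$, and $\varphi$ for the $\phi$ meson. Baryons with $n=1,2,3$ strange quarks have yields $y_n$, and together they contain $\sigma=y_1+2y_2+3y_3$ strange quarks. Bars denote charge conjugation. The sums over all cells are $K$, $\bar K$, $\Phi$, $Y_n$ and $S=\sum\sigma$. Strangeness conservation for the whole source reads
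\begin{equation}\label{global}
K+\bar S=\bar K+S .
\end{equation}

We take each measured species to be a fixed fraction of its class, which corresponds to the constant feed-down factors of Ref.~\cite{Shao}. Then $\OO=c\,KY_2/(\Phi Y_1)$ with a constant $c$. We write $r=\bar K/K$ and assume $0<r<1$. For an isospin-symmetric source, $r=N(K^-)/N(K^+)$. We also define
\begin{equation}\label{defs}
L=\frac{g\,\varphi}{c\,k},\qquad \av{X}_K=\frac1K\sum kX,\qquad
\Delta=\frac{\av{L^2}_K}{\av{L}_K^2}-1 .
\end{equation}
Since $\av L_K=g\Phi/(cK)$, the ratio becomes
\begin{equation}\label{rho}
\frac{\OO}{g}=\frac{Y_2/Y_1}{\av L_K}.
\end{equation}

The bound rests on four conditions, imposed on every cell.
\begin{itemize}
\item[(i)] The cell's own double ratio is at most $g$, that is, $y_2\le Ly_1$.
\item[(ii)] The net strangeness $n_S=k+\bar\sigma-\bar k-\sigma$ obeys $n_S\ge-\epsilon k$ for some fixed $\epsilon\ge0$. Local neutrality is the case $\epsilon=0$.
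\item[(iii)] Antihyperons contain no more $\bar s$ quarks than antikaons contain $s$ quarks, $\bar\sigma\le\bar k$.
\item[(iv)] $y_3=y_1F(y_2/y_1)$, with one nondecreasing function $F$ for all cells. If $y_1=0$, then $y_3=0$.
\end{itemize}
Condition (i) fixes the meaning of $g$. If the cell value depends on temperature, size or the duration of the hadronic cascade, $g$ is its largest value in the source. Condition (ii) holds exactly, with $\epsilon=0$, when the cells are classes of whole events observed in full phase space. In a neutral cell $k-\sigma=\bar k-\bar\sigma$, so (iii) is equivalent to $\sigma\bar\sigma\le k\bar k$. It fails only if hyperon-antihyperon production outweighs kaon-antikaon production. Condition (iv) will be removed at the price of a small correction.

Conditions (i) and (iv) hold, with equality in (i), whenever each yield in a cell is a constant times the cell volume times one factor per constituent quark. In that case $y_2/y_1\propto\varphi/k$ and $F(\lambda)\propto\lambda^2$. This product form covers COAL-SH~\cite{COAL}, quark counting and combination models~\cite{ALCOR,Bialas,Wang}, and the primary yields of an isothermal Boltzmann hadron gas with any chemical potentials and strangeness saturation.

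We will use one member of this class repeatedly. It is flavor-blind coalescence with quark number conservation~\cite{Wang}, which idealizes the nearest-neighbor hadronization of AMPT~\cite{He}. A cell forms $M$ mesons, $B$ baryons and $\bar B$ antibaryons out of $q=M+3B$ quarks and $\bar q=M+3\bar B$ antiquarks. If the fractions $f$ and $\bar f$ of these are strange, then
\begin{equation}\label{blind}
k=M(1-f)\bar f,\quad \bar k=Mf(1-\bar f),\quad \varphi=c_\phi Mf\bar f,\quad
y_n=B\binom3n f^n(1-f)^{3-n},
\end{equation}
where $c_\phi$ is the probability for an $s\bar s$ meson to be a $\phi$. This gives $g=c/c_\phi$, $\sigma=3Bf$ and $F(\lambda)=\lambda^2/3$. The variable $L=f/(1-f)$ is the ratio of strange to light quarks.

Finite particle numbers do not spoil (i). With exactly $N_s$ strange pairs placed at random, $y_2/y_1=(N_s-1)/(q-N_s-1)$. For $N_s\le q/2$ this is at most $L=N_s/(q-N_s)$.

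\section{Relation between density fluctuations and the double yield ratio}\label{sec3}

\paragraph{Exact relation.}
Suppose first that (i) is an equality, and let $A=y_1/k$. Then $Y_1=K\av A_K$ and $Y_2=K\av{AL}_K$, so Eq.~(\ref{rho}) gives
\begin{equation}\label{cov}
\frac{\OO}{g}=1+\frac{\Cov_K(A,L)}{\av A_K\av L_K}.
\end{equation}
We will read off signs from Chebyshev's identity,
\begin{equation}\label{cheb}
\Cov_K(X,Z)=\frac1{2K^2}\sum_{i,j}k_ik_j(X_i-X_j)(Z_i-Z_j).
\end{equation}

Equation~(\ref{cov}) holds equally with the four measured species in place of their classes. In COAL-SH the local yields are proportional to $u\bar s$, $ds^2$, $s\bar s$ and $uds$, where the letters denote quark densities. Hence $L\propto s/u$ and $A\propto ds/\bar s$. Let $\av\cdot$ be the volume average and $\alpha_{q_1q_2}=\av{\delta q_1\delta q_2}/(\av{q_1}\av{q_2})$. To second order,
\begin{equation}
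\OO/g\simeq1+\Delta s-\alpha_{s\bar s}+\alpha_{sd}+\alpha_{\bar su}-\alpha_{su}-\alpha_{ud},\qquad
\Delta\simeq\Delta s+\Delta u-2\alpha_{su}.
\end{equation}
The first relation agrees with Ref.~\cite{Shao}. The second shows that $\Delta$ reduces to $\Delta s$ for weak fluctuations on a uniform light quark background.

\paragraph{Local neutrality in COAL-SH.}
The law $\OO=g(1+\Delta s)$ sets $\alpha_{s\bar s}=0$, whereas local neutrality gives $\alpha_{s\bar s}=\Delta s$. For uniform light quarks and antiquarks and $\av s=\av{\bar s}$, one has to all orders
\begin{equation}\label{sep}
\frac{\OO}{g}=\frac{\av{s^2}}{\av{s\bar s}},\qquad
\frac{\OO+\OB}{g}-2=\frac{\av{(s-\bar s)^2}}{\av{s\bar s}} .
\end{equation}
The linear law thus presupposes that $s$ and $\bar s$ separate.

Now let $\bar s=s$, and let $u\propto d$ be arbitrary. Put $\av X_s=\av{sX}/\av s$ and $t=\av{s^2}_s^{1/2}$, so that $\OO/g=\av u_s\av{us}_s/(\av s_s\av{u^2}_s)$. The following chain is a case of Buzano's inequality:
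\[
4t\av u_s\av{us}_s\le\av{u(t+s)}_s^2\le\av{u^2}_s\av{(t+s)^2}_s=2t\,(t+\av s_s)\av{u^2}_s .
\]
It yields
\begin{equation}\label{buz}
\frac{\OO}{g}\le\frac{1+\sqrt{1+\tilde\Delta s}}{2},\qquad
\tilde\Delta s=\frac{\av s\av{s^3}}{\av{s^2}^2}-1 ,
\end{equation}
with equality for $u\propto t+s$. For weak fluctuations $\tilde\Delta s\simeq\Delta s$, so the largest possible coefficient of $\Delta s$ is $1/4$. COAL-SH does not conserve quark number, however, and its hadrons need not obey Eq.~(\ref{global}). Imposing conservation on the hadrons gives a limit that is independent of the fluctuation amplitude, as we now show.

\paragraph{Upper bound.}
Assume Eq.~(\ref{global}) and conditions (i)--(iv). Let $a=\sigma/k$ and $H=\av a_K=S/K$. Since $\sigma=k+(\bar\sigma-\bar k)-n_S$, conditions (ii) and (iii) limit $a$ in each cell, and Eq.~(\ref{global}) limits its mean:
\begin{equation}\label{range}
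0\le a\le1+\epsilon,\qquad H=1-r+\bar S/K\ge1-r .
\end{equation}

In cells with $y_1>0$ put $\lambda=y_2/y_1$. The other cells emit no hyperons. By (iv), $\sigma=y_1P(\lambda)$, where $P(\lambda)=1+2\lambda+3F(\lambda)$ is increasing. Therefore
\[
Y_1\sum_i\sigma_i\lambda_i-Y_2S=\frac12\sum_{i,j}y_{1i}\,y_{1j}\,(\lambda_i-\lambda_j)\,[P(\lambda_i)-P(\lambda_j)]\ge0 .
\]
Condition (i) says $\lambda\le L$, so $Y_2/Y_1\le\sum\sigma L/S=\av{aL}_K/H$. Inserting this in Eq.~(\ref{rho}) gives
\begin{equation}\label{key}
\frac{\OO}{g}\le\frac{\av{aL}_K}{H\av L_K}=1+\frac{\Cov_K(a,L)}{H\av L_K}.
\end{equation}

We estimate the right side in two ways. First, $\av{aL}_K\le(1+\epsilon)\av L_K$ gives
\[
\OO/g-1\le(1+\epsilon)/H-1 .
\]
Second, $a^2\le(1+\epsilon)a$ shows that the variance of $a$ is at most $H(1+\epsilon-H)$. The Cauchy--Schwarz inequality then gives
\[
\OO/g-1\le\sqrt{\Delta\,[(1+\epsilon)/H-1]} .
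\]
Using $H\ge1-r$ in both, we arrive at the main result,
\begin{equation}\label{main}
\boxed{\ \frac{\OO}{g}\le1+\min\left\{\sqrt{\kappa\Delta},\ \kappa\right\},\qquad \kappa=\frac{r+\epsilon}{1-r}\ }
\end{equation}
For $\epsilon=0$ it implies $\OO\le g/(1-r)$, which is Eq.~(\ref{net}).

The mechanism is the following. To raise $\OO$, hyperons must be concentrated in the cells with large $L$. In neutral matter the $\bar s$ partners of those hyperons remain in the same cells and form kaons there. Only the kaons balanced by antikaons can be placed elsewhere, and they make up the fraction $r$.

Two extensions follow from the same proof. If (iv) is dropped, we use $y_1+2y_2$ in place of $\sigma$ in the definition of $a$, with $P=1+2\lambda$. The upper limit on $a$ is unchanged and $H\ge1-r-3Y_3/K$. Equation~(\ref{main}) then holds with $r$ replaced by $r+3Y_3/K$, provided this is less than one. The shift is below 0.01 for the $\Omega$ yield measured at $\snn=8.8$ GeV~\cite{NA49Omega}. Also, $\av{aL}_K/\av L_K=\sum\varphi a/\Phi$. The ceiling $1+\kappa$ therefore needs $a\le1+\epsilon$ only as an average weighted with the $\phi$ yield.

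\paragraph{Optimality.}
Fix $0<r<1$, $\epsilon\ge0$, $\ell>0$ and $0\le x<\kappa$. Take two cells of the form (\ref{blind}), with $f$ and $M$ chosen so that
\[
k_1=\frac{K}{1+\kappa},\quad L_1=\ell(1+x),\qquad
k_2=\frac{\kappa K}{1+\kappa},\quad L_2=\ell\Big(1-\frac x\kappa\Big).
\]
In cell 1 set $\bar f=1$, $\bar B=0$ and $3Bf=(1+\epsilon)k_1$. It emits no antikaons and has $n_S=-\epsilon k_1$. In cell 2 set $B=\bar B=0$ and choose $\bar f$ so that $\bar k_2=rK$. Its net strangeness is $k_2-rK=\epsilon k_1$. Thus Eq.~(\ref{global}) and (i)--(iv) hold, and $\bar K/K=r$.

All hyperons come from cell 1, so $Y_2/Y_1=L_1$. Direct evaluation gives
\begin{equation}
\av L_K=\ell,\qquad \Delta=\frac{x^2}{\kappa},\qquad \frac{\OO}{g}=1+x=1+\sqrt{\kappa\Delta}.
\end{equation}
The bound is therefore attained for every $\Delta<\kappa$.

For $\Delta\ge\kappa$, take $x$ close to $\kappa$. Split cell 2 into two baryon-free cells with the same $\bar k/k$, keeping their total $k$ and their mean $L$ fixed. A positive variable with a given mean can have any variance, so $\Delta$ can be raised to the required value while $r$ and $\OO$ stay fixed. Hence $\OO/g$ comes arbitrarily close to $1+\kappa$.

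The right side of Eq.~(\ref{main}) is thus the exact supremum under (i)--(iv), even if the overall $\phi/K$ ratio is prescribed through $\ell$. A model with a fixed rule for baryon formation may have a lower one. Condition (iii) cannot be omitted: an added cell with $f=\bar f$, $B=\bar B\to\infty$ and $M\to0$ is neutral, leaves the meson yields unchanged and sets $Y_2/Y_1$ to any value.

\paragraph{Sign of the effect for baryon density fluctuations.}
Consider neutral cells with $a<1$, and let (i) and (iv) hold for antiparticles as well. Put $\bar L=g\varphi/(c\bar k)$ and $\bar a=\bar\sigma/\bar k$. Dividing $k-\sigma=\bar k-\bar\sigma$ by $g\varphi/c$ gives
\begin{equation}\label{neutral}
\frac{1-a}{L}=\frac{1-\bar a}{\bar L}>0 .
\end{equation}
Suppose that the cells are labeled by one order parameter along which $a$ is nondecreasing and $\bar a$ is nonincreasing, as expected when the net baryon density grows. Suppose also that $L$ is monotonic in it, which is automatic for two coexisting phases.

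If $L$ is nonincreasing, Eqs.~(\ref{cheb}) and (\ref{key}) give $\OO\le g$. If $L$ is nondecreasing, so is $\bar L=L(1-\bar a)/(1-a)$, and the conjugate equations give $\OB\le g$. For any distribution of the order parameter, therefore,
\begin{equation}\label{excl}
\min(\OO,\OB)\le g .
\end{equation}

A stronger statement holds for the primary yields of a Boltzmann gas in which only the chemical potentials fluctuate. There $a=AP(L)$, and the products $A\bar A$ and $L\bar L$ are the same in all cells. Suppose two cells had $A_1>A_2$ and $L_1>L_2$. The left side of Eq.~(\ref{neutral}) would be smaller in cell 1. Its right side would be larger there, because $\bar A_1<\bar A_2$ and $\bar L_1<\bar L_2$. This contradiction shows that $(A_i-A_j)(L_i-L_j)\le0$ for all pairs, and the same follows for the barred quantities. By Eqs.~(\ref{cov}) and (\ref{cheb}), both $\OO\le g$ and $\OB\le g$.

\paragraph{Sign of the effect in flavor-blind coalescence.}
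For neutral cells of the form (\ref{blind}), $\bar f=zf$ with $z=q/\bar q$. Hence $A=h(1-f)$ with $h=3B/(zM)$. Assume that $h$ is a positive nondecreasing function of $z$ alone. An example is the mass-action rule $9B\bar B=bM^2$ with $0<b<1$. With $\beta=3B/M$ it gives $z=(1+\beta)/(1+b/\beta)$ and $h=(\beta+b)/(1+\beta)$, which both increase with $\beta$.

Let only the strange pair density fluctuate, on a uniform background with at least as many light quarks as light antiquarks. When $s$ grows, $f$ grows and $z$ does not. Then $L$ rises and $A$ falls, so Eq.~(\ref{cov}) gives $\OO<g$.

For $z=1$ this can be made explicit. The yields $k$, $\varphi$, $y_1$ and $y_2$ are proportional to the number of strange quarks times $1-f$, $f$, $(1-f)^2$ and $f(1-f)$, respectively. Let $m$ and $V$ be the mean and variance of $f$, weighted with that number. Then
\begin{equation}\label{minus}
\frac{\OO}{g}=\frac{(1-m)\,[m(1-m)-V]}{m\,[(1-m)^2+V]}
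=1-\frac{V}{m\,[(1-m)^2+V]}\simeq1-m\,\Delta s .
\end{equation}
The last form holds for weak fluctuations, where $V\simeq m^2(1-m)^2\Delta s$. The coefficient of $\Delta s$ has the opposite sign to that in the linear law.

Alternatively, let $\bar f$ be uniform while $z$ varies because baryon stopping is uneven. Then $\bar L$ is uniform, while $A$ rises and $L$ falls with $z$. Equation~(\ref{cov}) and its conjugate give
\begin{equation}\label{order}
\OO<\OB=g .
\end{equation}

\paragraph{Exact baseline for finite particle numbers.}
The last case can be solved without cells. We separate quarks transported from the nuclei from quarks created in pairs~\cite{Dunlop}. We also separate mesons made of one pair from those made of two different pairs~\cite{Castorina}.

A configuration specifies the transported quarks with their flavors, the created pairs without their flavors, the grouping into hadrons, and which hadrons are accepted. Its probability distribution is arbitrary. Given the configuration, each pair is independently $u\bar u$, $d\bar d$ or $s\bar s$, with fixed probabilities $p_u$, $p_d$, $p_s$.

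Let $M_0$, $M_1$ and $M_u$ be the mean numbers of accepted mesons made of one pair, of two different pairs, and of a transported $u$ quark with an antiquark. Let $B_0$, $B_u$, $B_d$ and $B_{ud}$ count the accepted baryons whose transported quarks are exactly those in the subscript, with 0 meaning none. The created quarks in a baryon belong to different pairs. The mean numbers of each flavor content are then
\begin{align*}
[u\bar s]&=p_s(p_uM_1+M_u), & [dss]&=p_s^2(3p_dB_0+B_d),\\
[s\bar s]&=p_s(p_sM_1+M_0), & [uds]&=p_s\big\{2p_u(3p_dB_0+B_d)+2p_dB_u+B_{ud}\big\}.
\end{align*}
If species are formed from flavor contents with fixed probabilities, then $\OO=2g\,[u\bar s][dss]/([s\bar s][uds])$. The factor 2 makes $\OO=g$ when only $M_1$ and $B_0$ contribute.

Let $w=p_sM_0/[s\bar s]$ be the fraction of $\phi$ mesons made of a single pair. Let $v_K=p_sM_u/[u\bar s]$ and $v_\Lambda=p_s(2p_dB_u+B_{ud})/[uds]$ be the fractions of $K^+$ and $\Lambda$ whose $u$ quark was transported. The expressions above give
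\[
\frac{[u\bar s]}{[s\bar s]}=\frac{p_u}{p_s}\,\frac{1-w}{1-v_K},\qquad
\frac{2[dss]}{[uds]}=\frac{p_s}{p_u}\,(1-v_\Lambda).
\]
The same relations hold for antiparticles with $v_K=v_\Lambda=0$, since no antiquarks are transported. Thus
\begin{equation}\label{base}
\OB=g\,(1-w),\qquad \OO=g\,(1-w)\,\frac{1-v_\Lambda}{1-v_K}.
\end{equation}
In particular, flavor-independent clumping of any strength cannot raise $\OB$ above $g$.

\section{Results and Discussion}\label{sec4}

We apply Eq.~(\ref{main}) to the NA49 yields for central Pb+Pb collisions in full phase space, where Eq.~(\ref{global}) is exact. The $K^\pm$ yields are from Refs.~\cite{NA49a,NA49b}. The $\phi$, $\Lambda$ and $\Xi^-$ yields~\cite{NA49phi,NA49Xi} are taken as compiled in Table~I of Ref.~\cite{Shao}. Midrapidity data can be used only if strangeness also balances within the rapidity window.

We set $r=N(K^-)/N(K^+)$. In coalescence, an isospin asymmetry multiplies this by $(1+\bar d/\bar u)/(1+d/u)$. The factor is below one for neutron-rich nuclei, so neglecting it only weakens the bound.

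\begin{table}[ht]
\centering
\small
\begin{tabular}{ccccccccc}
\hline
$\snn$ (GeV) & $N(K^+)$ & $N(K^-)$ & $\OO$ & $\OO/g-1$ & $\kappa$ & $g(1+\kappa)$ & $\OO_{\rm net}$ & $\Delta_{\min}$\\
\hline
6.3 & 40.7 & 10.3 & $1.19\pm0.22$ & $0.08\pm0.20$ & 0.34 & 1.47 & $0.89\pm0.17$ & 0.02\\
7.6 & 52.9 & 16.0 & $1.88\pm0.27$ & $0.71\pm0.25$ & 0.43 & 1.58 & $1.32\pm0.19$ & none\\
8.8 & 59.1 & 19.2 & $1.59\pm0.16$ & $0.44\pm0.15$ & 0.48 & 1.63 & $1.07\pm0.12$ & 0.41\\
12.3 & 76.9 & 32.4 & $1.44\pm0.13$ & $0.31\pm0.12$ & 0.73 & 1.90 & $0.84\pm0.08$ & 0.13\\
\hline
\end{tabular}
\caption{The bound for locally neutral matter with the COAL-SH value $g=1.1$~\cite{Shao}. Errors are statistical. The fifth column is the quantity identified with $\Delta s$ in Ref.~\cite{Shao}, and $\kappa$ is its upper limit. The last column is the smallest variance compatible with the central value of $\OO$, namely $(\OO/g-1)^2/\kappa$. At 7.6 GeV no variance is sufficient.}
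\label{tab1}
\end{table}

Table~\ref{tab1} shows that the bound tightens toward low energy, where the peak has been reported. At 7.6 GeV neutral fluctuations can raise the ratio by at most 43\%, while the central value of the data requires 71\% if $g=1.1$. At 8.8 GeV the central value nearly reaches the ceiling.

For $\OO>g$, Eq.~(\ref{main}) can be inverted into two optimal lower limits,
\begin{equation}\label{inv}
\epsilon\ge\frac{\OO_{\rm net}}{g}-1,\qquad
\Delta\ge\frac{1-r}{r+\epsilon}\left(\frac{\OO}{g}-1\right)^2 .
\end{equation}
These replace the extraction $\Delta s=\OO/g-1$ and need no input on the coefficients $\alpha_{q_1q_2}$. At 7.6 GeV the lower limit on $\epsilon$ is $0.20\pm0.17$.

This excess is only 1.1 standard deviations, so the present data do not establish a violation. The conclusion also depends on $g$. With the statistical-model value $g=1.40$ quoted in Ref.~\cite{Shao} for this energy, the central value is allowed and requires $\Delta\ge0.27$. A 4\% measurement of $\OO_{\rm net}$ with the same central value would exceed 1.1 by four standard deviations. Given (iii), that would show either that strangeness is separated or that $g$ is underestimated. Separation would agree with the preference found in Ref.~\cite{Zschiesche}. It would not by itself prove a phase transition, because ordinary transport can also separate $s$ from $\bar s$.

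The results also bear on the AMPT study~\cite{Tariq}. Equation~(\ref{base}) shows that in flavor-blind coalescence $\OB>\OO$ holds exactly when $v_\Lambda>v_K$, and Eq.~(\ref{order}) shows that uneven stopping produces this ordering. The two ratios merge when transported quarks become rare in the acceptance. Both the ordering and the convergence at high energy are seen in Ref.~\cite{Tariq}. The comparison is qualitative, since AMPT includes quark masses, flavor correlations from strings and a hadronic cascade.

A non-monotonic baseline is moreover possible without a phase transition. Take two cells with uniform $\bar f$, the mass-action rule, and $z_i=1+\tau t_i$ with $t_1>t_2>0$, where $\tau$ measures the overall stopping. The variable $A$ becomes uniform both for $\tau\to0$ and for $\tau\to\infty$, so $\OO\to g$ in both limits. By Eq.~(\ref{order}), $\OO<g$ in between.

Finally, Eq.~(\ref{net}) constrains the dynamical modeling called for in Ref.~\cite{Tariq}. Suppose a new equation of state produces neutral cells obeying (iii) and (iv). Then it can reproduce both $\OO$ and $N(K^-)/N(K^+)$ only if the largest ratio of an individual cell already reaches the measured $\OO_{\rm net}$. If the cell values are lower, no strength of the phase transition can close the gap.

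\section{Conclusion}\label{sec5}

We have determined how much an inhomogeneous source can raise the yield ratio $\OO_{K-\Xi-\phi-\Lambda}$. Under conditions (i)--(iv), the exact supremum is $g\,[1+\min\{\sqrt{\kappa\Delta},\kappa\}]$. For locally neutral matter $\kappa$ is fixed by the measured $K^-/K^+$ ratio, and the enhancement is limited to 34--48\% at $\snn=6.3$--8.8 GeV. The linear law $\OO=g(1+\Delta s)$ presupposes a separation of $s$ from $\bar s$. In neutral flavor-blind coalescence the effect of strange pair fluctuations has the opposite sign, and transported quarks split $\OO$ from $\OB$ according to Eq.~(\ref{base}).

We have not calculated $g$, which remains an input from the hadronization model, and the existing data are compatible with the bound within errors. Precise full phase space measurements of $\OO_{\rm net}$ near 8 GeV can test whether neutral density fluctuations of any origin are able to account for the reported peak.

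\end{document}
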